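\documentclass{amsart}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\ol{\overline}
\def\dist{{\rm dist}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\title[Martin boundary of a reflected random walk]{A short proof of Ignatiouk-Robert's theorem on the Martin boundary of a reflected random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Martin boundary. Reflected random walk. Ratio limit theorem.}
\subjclass{Primary 60J50; Secondary 60J45, 60G50}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ignatiouk-Robert which identifies the Martin boundary of a reflected random walk on $\Z^{d-1}\times\N$. An inequality coming from the binomial formula bounds the ratio of Green's function at two neighboring points by the $k$-th root of its ratio at distance $k$. The problem is thereby reduced to the exponential decay rate of Green's function, which we deduce from the Choquet--Deny lemma. One argument covers all directions, and no large deviation principle or local limit theorem is used.
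\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec1}

Let $G(z,z')$ be Green's function of a transient irreducible Markov chain on a countable set, and let $z_0$ be a reference state. To describe the Martin boundary of the chain is to decide along which sequences $z_n\to\infty$ the kernels $G(\cdot,z_n)/G(z_0,z_n)$ converge, and to compute their limits. Every positive harmonic function is a mixture of such limits (see Woess~\cite{Woess}).

Ney and Spitzer~\cite{NS} solved this problem for homogeneous random walks on $\Z^d$ with a drift, by means of a local limit theorem. Kurkova and Malyshev~\cite{KM} treated reflected walks in the plane with nearest neighbor jumps in the interior, by complex analysis on an elliptic curve. The result for reflected walks on a half-space of any dimension, with unbounded jumps, is due to Ignatiouk-Robert~\cite{IR}. Its later extension to $t$-Martin boundaries~\cite{IRt} rests on the same proof, and we know of no other proof in this generality.

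The proof in~\cite{IR} first classifies all minimal harmonic functions. It then derives the logarithmic asymptotics of $G$ from the sample path large deviation principle for processes with discontinuous statistics. Finally it applies a ratio limit theorem of~\cite{IRk}, which extends a result of Foley and McDonald~\cite{FM}. That theorem needs a change of measure after which Green's function has exponential rate zero, and in some directions no such change of measure is available. For these directions one has to locate the point where the optimal trajectory leaves the boundary, extract the principal part of a renewal equation, and use the Martin boundary of the killed walk. Four cases are treated separately.

The purpose of this paper is to give a direct proof. Apart from the basic properties of Markov chains and martingales, we take two facts for granted. One is the Krein--Milman theorem. The other is that a non-degenerate random walk on $\Z$ with non-positive mean is almost surely unbounded below.

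\subsection{Main result}
Write $\N=\{0,1,\ldots\}$, $E=\Z^{d-1}\times\N$ and $E_0=\Z^{d-1}\times\{0\}$. The last coordinate $y$ of a point $z=(x,y)$ is called its \emph{level}, and the vectors of $E_0$ are called \emph{horizontal}. Let $\mu$ and $\mu_0$ be probability measures on $\Z^d$ with means $m$ and $m_0$. The reflected random walk $(Z(t))$ is the Markov chain on $E$ whose transition matrix $P$ has the entries
\[
p(z,z')=\begin{cases}\mu(z'-z)&\text{if } z\in E\setminus E_0,\\
\mu_0(z'-z)&\text{if } z\in E_0.\end{cases}
\]
Its Green's function is $G=\sum_{t\geq0}P^t$. The following hypotheses are in force throughout.
\begin{enumerate}
\item[(H0)] \emph{$\mu$ is carried by the levels $y\geq-1$, and $\mu_0$ by the levels $y\geq0$.}
\item[(H1)] \emph{The chain $(Z(t))$ is irreducible on $E$.}
\item[(H2)] \emph{The random walk on $\Z^d$ with jump law $\mu$ is irreducible.}
\item[(H3)] \emph{$m\neq0$ and $m/|m|+m_0/|m_0|\neq0$.}
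\item[(H4)] \emph{For all $a\in\R^d$,}
\[
\varphi(a)=\sum_{u\in\Z^d}\mu(u)e^{a\cdot u}<\infty,\qquad
\varphi_0(a)=\sum_{u\in\Z^d}\mu_0(u)e^{a\cdot u}<\infty .
\]
\end{enumerate}
These are the hypotheses of~\cite{IR}, less an aperiodicity assumption in (H2) which we do not need.

Write $a=(\alpha,\beta)\in\R^{d-1}\times\R$. By (H0) and (H1), $\mu_0$ charges some positive level and no negative one, so that $m_0\neq0$ and $\partial_\beta\varphi_0>0$. By (H2), $\varphi$ is strictly convex and the set $D=\{\varphi\leq1\}$ is compact. Let $\partial_+D$ and $\partial_0D$ be the parts of $\partial D$ where $\partial_\beta\varphi\geq0$ and $\partial_\beta\varphi=0$ respectively. For $a=(\alpha,\beta)\in D$, let $\ol a$ be the lowest point of $D$ on the line $\{\alpha\}\times\R$. Then
\begin{equation}\label{e1-1}
\varphi(\ol a)=1,\qquad \partial_\beta\varphi(\ol a)\leq0,\qquad
\ol a\cdot w=a\cdot w\quad\text{for } w\in E_0 .
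\end{equation}
A point $a\in\partial_+D$ equals $\ol a$ if $a\in\partial_0D$, and lies strictly above $\ol a$ otherwise. Put
\[
\hat D=\{a\in D:\ \varphi_0(\ol a)\leq1\},\qquad I(q)=\sup_{a\in\hat D}a\cdot q\quad(q\in\R^d).
\]
The set $\hat D$ is bounded and contains $0$, so $I$ is finite, continuous and positively homogeneous. The normal cone to $\hat D$ at $a\in\hat D$ is the closed cone
\[
V(a)=\{q\in\R^d:\ a\cdot q=I(q)\}.
\]
For $a\in\hat D\cap\partial_+D$ and $z=(x,y)\in E$, define
\begin{equation}\label{e1-2}
h_a(z)=\begin{cases}
e^{a\cdot z}-\dfrac{1-\varphi_0(a)}{1-\varphi_0(\ol a)}\,e^{\ol a\cdot z}
&\text{if } a\notin\partial_0D \text{ and } \varphi_0(\ol a)<1,\\[3mm]
\Bigl(y+\dfrac{\partial_\beta\varphi_0(a)}{1-\varphi_0(a)}\Bigr)e^{a\cdot z}
&\text{if } a\in\partial_0D \text{ and } \varphi_0(\ol a)<1,\\[3mm]
e^{\ol a\cdot z}&\text{if } \varphi_0(\ol a)=1.
\end{cases}
\end{equation}

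\begin{theorem}[Ignatiouk-Robert~\cite{IR}]\label{th1}
Assume {\rm (H0)--(H4)}. Then
\begin{itemize}
\item[(i)] the chain $(Z(t))$ is transient;
\item[(ii)] if $a\in\hat D\cap\partial_+D$ and the points $z_n\in E$ satisfy $|z_n|\to\infty$ and $\dist(V(a),z_n/|z_n|)\to0$, then
\[
\lim_{n\to\infty}\frac{G(z,z_n)}{G(z_0,z_n)}=\frac{h_a(z)}{h_a(z_0)}
\qquad\text{for all } z,z_0\in E .
\]
\end{itemize}
\end{theorem}

\subsection{The overview of the proof}
Suppose that $z_n/|z_n|\to q\in V(a)$. A positive harmonic function which is multiplied by $e^{a\cdot w}$ under each horizontal shift $w$ is proportional to $h_a$ (Proposition~\ref{pr3}). So we only have to find the limit of $G(z+e,z_n)/G(z,z_n)$ for a horizontal unit vector $e$. For $k\sim\delta|z_n|$, Proposition~\ref{pr6} gives
\[
(1-o(1))\,\frac{G(z+e,z_n)}{G(z,z_n)}\leq
\left(\frac{G(z+ke,z_n)}{G(z,z_n)}\right)^{1/k}+O(\delta).
\]
The decay rate of $G$ is $I$ (Proposition~\ref{pr5}), so the logarithm of the $k$-th root tends to $(I(q)-I(q-\delta e))/\delta$. This is at most $a\cdot e$ by the definition of $V(a)$. Replacing $e$ by $-e$ gives the opposite bound. Only a difference of two values of $I$ occurs here. Hence the rate need not be brought to zero by a change of measure, and all directions are treated alike.

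The scheme ``logarithmic asymptotics, horizontal ratio limit, uniqueness of a harmonic function'' comes from~\cite{FM,IRk,IR}. The statements of Sections~\ref{sec2}--\ref{sec5}, other than the classical Lemma~\ref{lem3} and the auxiliary Lemma~\ref{lem5}, have counterparts in~\cite{IR}, and the proofs in Sections~\ref{sec2} and~\ref{sec4} are close to those given there. The simplification comes mainly from two steps.
\begin{itemize}
\item[--] Lemma~\ref{lem5} replaces the large deviation principle. It bounds $G$ from below by multiplying successive ratios along a straight ray, even when the optimal trajectory is a broken line. Products of ratios controlled by positive harmonic functions were used on groups, for another purpose, by Amir and Kozma~\cite{AK} and by Polymerakis~\cite{Pol}.
\item[--] Proposition~\ref{pr6} replaces the ratio limit theorem, the renewal decomposition and the results on the killed walk. The splitting of the kernel in its proof is a form of the Bernoulli part decomposition used in~\cite{FM}, and the factorial moments are those of the usual proof of de Finetti's theorem. The idea of passing from roots to ratios through approximate log-convexity appears in Kesten's work~\cite{Kesten} on self-avoiding walks.
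\end{itemize}

Section~\ref{sec2} contains two preliminary lemmas, and Section~\ref{sec3} characterizes the functions $h_a$. Harnack's inequality is obtained in Section~\ref{sec4}, the logarithmic asymptotics in Section~\ref{sec5}, and the ratio inequality in Section~\ref{sec6}. These results are combined in Section~\ref{sec7}.

\section{Preliminary results}\label{sec2}

We denote by $\|\cdot\|$ the $\ell^1$ norm, and by $[\,\cdot\,]$ the integer part. A \emph{unit vector} is a lattice vector $e$ with $\|e\|=1$. The matrices $P$ and $G$ are invariant under horizontal shifts, and
\begin{equation}\label{e2-1}
\sum_{z'\in E}p(z,z')e^{a\cdot z'}=\begin{cases}\varphi(a)e^{a\cdot z}&\text{if } z\in E\setminus E_0,\\
\varphi_0(a)e^{a\cdot z}&\text{if } z\in E_0.\end{cases}
\end{equation}

The first lemma gives both the transience and the upper bound for $G$.

\begin{lemma}\label{lem2-1}
Every $a\in\hat D$ is a limit of points $a'\in\R^d$ such that
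\[
\sum_{z'\in E}G(z,z')e^{a'\cdot z'}<\infty\qquad\text{for all } z\in E .
\]
\end{lemma}

\begin{proof}
By (H3), the vector $\xi=m/|m|+m_0/|m_0|$ has a positive scalar product with both $m=\nabla\varphi(0)$ and $m_0=\nabla\varphi_0(0)$. Hence a small positive multiple $b$ of $-\xi$ satisfies $\varphi(b)<1$ and $\varphi_0(b)<1$. For $0<s<1$ put
\[
a'=(1-s)a+sb,\qquad a''=(1-s)\ol a+sb .
\]
By convexity, $\varphi(a')$, $\varphi(a'')$ and $\varphi_0(a'')$ are all less than $1$. Consider
\[
F(z)=e^{a'\cdot z}+\frac{\varphi_0(a')}{1-\varphi_0(a'')}\,e^{a''\cdot z}.
\]
For $z\in E_0$ we have $a'\cdot z=a''\cdot z$, and \eqref{e2-1} gives $F(z)-PF(z)=e^{a'\cdot z}$. For $z\notin E_0$, \eqref{e2-1} gives
\[
F(z)-PF(z)\geq(1-\varphi(a'))e^{a'\cdot z}.
\]
This inequality therefore holds on all of $E$. Applying $P^t$ and summing over $t$, we get $(1-\varphi(a'))\sum_{z'}G(z,z')e^{a'\cdot z'}\leq F(z)$. Finally, $a'\to a$ as $s\to0$.
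\end{proof}

For $a\in D$, the \emph{twisted walk} is the random walk on $\Z^d$ with jump law $\mu(u)e^{\ol a\cdot u}$. Let $\tau=\inf\{t\geq1: Z(t)\in E_0\}$ and
\[
\rho(w)=\P_0(\tau<\infty,\ Z(\tau)=w),\qquad w\in E_0 .
\]

\begin{lemma}\label{lem2-2}
Let $a\in D$. Almost surely, the twisted walk visits every level below its initial level. Moreover,
\begin{equation}\label{e2-2}
\sum_{w\in E_0}\rho(w)e^{a\cdot w}=\varphi_0(\ol a).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e1-1}, the level of the twisted walk is a non-degenerate random walk on $\Z$ with non-positive mean. It is thus unbounded below, and by (H0) it skips no level on its way down.

Consider a path of $(Z(t))$ which starts at $0$, has first jump $u$, and is stopped at time $\tau$ at a point $w$. Its probability, multiplied by $e^{a\cdot w}=e^{\ol a\cdot w}$, equals $\mu_0(u)e^{\ol a\cdot u}$ times the probability that the twisted walk started at $u$ follows the rest of the path. For fixed $u$ the latter probabilities add up to $1$, by the first assertion. Summing over $u$ gives \eqref{e2-2}.
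\end{proof}

\section{Harmonic functions}\label{sec3}

A function $h$ on $E$ is harmonic if $Ph=h$. We need only the following property of the functions $h_a$.

\begin{prop}\label{pr3}
Let $a\in\hat D\cap\partial_+D$. The positive harmonic functions $h$ satisfying
\begin{equation}\label{e3-1}
h(z+w)=e^{a\cdot w}h(z)\qquad\text{for all } z\in E,\ w\in E_0
\end{equation}
are exactly the positive multiples of $h_a$.
\end{prop}

The proof uses a classical lemma of Choquet and Deny~\cite{CD} and Doob, Snell and Williamson~\cite{DSW}; for the half-line see Shanbhag~\cite{Sh}. We include the standard argument. The case $\Gamma=\N$ is used in this section, and the case $\Gamma=\Z^d$ in Section~\ref{sec5}.

\begin{lemma}\label{lem3}
Let $\Gamma$ be $\Z^d$ or $\N$, and let $\lambda$ be a non-negative measure on $\Gamma$ with $\lambda(0)<1$. Suppose that $\Lambda(a)=\sum_u\lambda(u)e^{a\cdot u}$ is finite for all $a$, and that every unit vector of $\Gamma$ is a sum of points charged by $\lambda$. Then every solution $f:\Gamma\to[0,\infty)$ of
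\[
f(v)=\sum_{u\in\Gamma}\lambda(u)f(v+u),\qquad v\in\Gamma,
\]
has the form $f(v)=\int e^{a\cdot v}\,d\nu(a)$, where $\nu$ is a finite non-negative measure on $\{\Lambda=1\}$. For $\Gamma=\N$, this set is a single point.
\end{lemma}

\begin{proof}
Iterating the inequality $f(v)\geq\lambda(u)f(v+u)$, we find $c>0$, depending only on $\lambda$, such that $f(v)\geq cf(v+e)$ for all unit vectors $e\in\Gamma$. Thus $f(v)\leq c^{-\|v\|}f(0)$. In particular, $f\equiv0$ if $f(0)=0$. By dominated convergence, the convex set $\mathcal K$ of non-negative solutions with $f(0)=1$ is compact for pointwise convergence.

Let $f$ be an extreme point of $\mathcal K$. It is the sum of the non-negative solutions $cf(\cdot+e)$ and $f-cf(\cdot+e)$, which must then be multiples of $f$. Hence $f(v+e)=f(e)f(v)$. Here $f(e)>0$: on $\Z^d$ because $f(e)f(-e)=1$, and on $\N$ because the indicator of $\{0\}$ is not a solution. So $f(v)=e^{a\cdot v}$ for some $a$ with $\Lambda(a)=1$.

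The set $\{\Lambda=1\}$ is compact. For $\Gamma=\Z^d$ this follows from the bounds $e^{a\cdot e}\leq1/c$. For $\Gamma=\N$ it is a single point, since $\Lambda$ increases strictly from $\lambda(0)$ to $\infty$. The functions $\int e^{a\cdot v}d\nu(a)$, with $\nu$ a probability measure on this set, thus form a compact convex set. It contains the extreme points of $\mathcal K$, and so it contains $\mathcal K$ by the Krein--Milman theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr3}]
The function $h_a$ satisfies \eqref{e3-1} by \eqref{e1-1}. It is harmonic by \eqref{e2-1} and, for the second line of \eqref{e1-2}, by the derivative of \eqref{e2-1} in $\beta$. It is positive: in the first line $e^{a\cdot z}\geq e^{\ol a\cdot z}$ and $\varphi_0(a)>\varphi_0(\ol a)$, and in the second $\partial_\beta\varphi_0(a)>0$.

It remains to show that a positive harmonic function $h$ satisfying \eqref{e3-1} is determined by $h(0)$. Write $h(z)=e^{\ol a\cdot z}\psi(y)$ for $z=(x,y)$. Let $\pi(j)$ and $\pi_0(j)$ be the masses given to level $j$ by the measures $\mu(u)e^{\ol a\cdot u}$ and $\mu_0(u)e^{\ol a\cdot u}$. The equation $Ph=h$ becomes
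\begin{equation}\label{e3-2}
\psi(y)=\sum_{j\geq-1}\pi(j)\psi(y+j)\quad(y\geq1),\qquad
\psi(0)=\sum_{j\geq0}\pi_0(j)\psi(j).
\end{equation}
Let $y\geq0$. Start the twisted walk at level $y+1$ and stop it when it reaches level $y$, which happens almost surely by Lemma~\ref{lem2-2}. The value of $\psi$ at its level is a positive martingale, so Fatou's lemma gives
\[
\Delta(y):=\psi(y+1)-\psi(y)\geq0 .
\]
Since $\pi$ is a probability measure and $\pi(-1)>0$, the first equation of \eqref{e3-2} at $y+1$ can be written as
\[
\Delta(y)=\sum_{i\geq1}\lambda(i)\Delta(y+i),\qquad\text{where}\quad
\lambda(i)=\frac1{\pi(-1)}\sum_{j\geq i}\pi(j).
\]
Put $\lambda(0)=0$. We have $\lambda(1)>0$ by (H2), and $\lambda$ has all exponential moments by (H4). Lemma~\ref{lem3} on $\N$ shows that $\Delta(y)=\Delta(0)s^y$, where $s>0$ does not depend on $h$. The second equation of \eqref{e3-2} now reads
\[
(1-\varphi_0(\ol a))\,\psi(0)=\Delta(0)\sum_{j\geq1}\pi_0(j)(1+s+\cdots+s^{j-1}).
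\]
The last sum is finite and positive. Hence $\psi(0)=h(0)$ determines $\Delta(0)$, and with it $h$.
\end{proof}

\section{Communication condition}\label{sec4}

We express the uniform irreducibility of the chain through an average of powers of $P$. This avoids any discussion of periods.

\begin{prop}\label{pr4}
There are an integer $L\geq1$ and $0<\theta<1$ such that the matrix $Q=(P+P^2+\cdots+P^L)/L$ satisfies
\[
Q(z,z')\geq\theta\qquad\text{whenever } z,z'\in E \text{ and } \|z'-z\|=1 .
\]
\end{prop}

\begin{proof}
By (H2), each of the $2d$ unit vectors $e$ is a sum $u_1+\cdots+u_\ell$ of points charged by $\mu$. If the level of $z$ exceeds $\ell$, then by (H0) the path from $z$ with these jumps avoids $E_0$, and $P^\ell(z,z+e)\geq\mu(u_1)\cdots\mu(u_\ell)$. Up to horizontal shifts, only finitely many pairs of neighbors $(z,z')$ in $E$ remain. For each of them, (H1) provides $t\geq1$ with $P^t(z,z')>0$.
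\end{proof}

From now on $L$, $\theta$ and $Q$ are fixed.

\begin{cor}[Harnack's inequality]
For all $z,z',w,w'\in E$,
\begin{equation}\label{e4-1}
G(z,z')\geq\theta^{\|z-w\|+\|z'-w'\|}\,G(w,w').
\end{equation}
\end{cor}

\begin{proof}
From $G\geq PG=GP$ we get $G\geq QG$ and $G\geq GQ$. So when either argument of $G$ is moved to a neighbor in $E$, the value of $G$ is multiplied by at most $1/\theta$. Any two points $z,w\in E$ are joined in $E$ by $\|z-w\|$ such moves.
\end{proof}

\section{Logarithmic asymptotics of Green's function}\label{sec5}

Green's function is positive by (H1), and finite by Lemma~\ref{lem2-1} with $a=0$. This section identifies its exponential rate.

\begin{prop}\label{pr5}
If $r_n\to\infty$, $z_n\in E$ and $z_n/r_n\to q$, then
\[
\lim_{n\to\infty}\frac1{r_n}\log G(z,z_n)=-I(q)\qquad\text{for all } z\in E .
\]
\end{prop}

Put $g(z)=G(0,z)$ for $z\in E$, and $g(z)=0$ for $z\in\Z^d\setminus E$. The lower bound comes from looking at $g$ near a distant point of a ray. There the jumps in the interior give the constraint $\varphi(a)=1$, and the first return to $E_0$ gives the constraint $\varphi_0(\ol a)\leq1$.

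\begin{lemma}\label{lem5}
For every $v\in E\setminus E_0$,
\[
\limsup_{n\to\infty}\frac{g((n-1)v)}{g(nv)}\leq e^{I(v)} .
\]
\end{lemma}

\begin{proof}
Let $f_n(u)=g(nv-u)/g(nv)$ for $u\in\Z^d$. By \eqref{e4-1}, $0\leq f_n(u)\leq\theta^{-\|u\|}$. It is therefore enough to prove that $f(v)\leq e^{I(v)}$ whenever $f$ is the pointwise limit of a subsequence of $(f_n)$.

Fix $u$. The level of $nv-u$ tends to infinity. For large $n$, decomposing the paths according to their last jump gives
\[
f_n(u)=\sum_{u'\in\Z^d}p(nv-u-u',\,nv-u)\,f_n(u+u'),
\]
where $p(z,\cdot)=0$ for $z\notin E$. The coefficient of $f_n(u+u')$ is at most $\mu(u')+\mu_0(u')$, and for fixed $u'$ it is eventually equal to $\mu(u')$. By (H4) and dominated convergence, $f(u)=\sum_{u'}\mu(u')f(u+u')$. As $f(0)=1$, Lemma~\ref{lem3} provides a probability measure $\nu$ on $\{\varphi=1\}\subset D$ such that
\[
f(u)=\int e^{a\cdot u}\,d\nu(a),\qquad u\in\Z^d .
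\]

Next, the strong Markov property at time $\tau$ shows that for $z\in E$,
\[
g(z)\geq\sum_{w\in E_0}\rho(w)G(w,z)=\sum_{w\in E_0}\rho(w)g(z-w).
\]
By Fatou's lemma, $f(u)\geq\sum_w\rho(w)f(u+w)$ for all $u$. Iterating $j$ times and using \eqref{e2-2}, we obtain
\[
1=f(0)\geq\sum_{w\in E_0}\rho^{*j}(w)f(w)=\int\varphi_0(\ol a)^j\,d\nu(a).
\]
Since $j$ is arbitrary, $\varphi_0(\ol a)\leq1$ for $\nu$-almost every $a$. Thus $\nu$ is carried by $\hat D$, and $f(v)\leq e^{I(v)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr5}]
By \eqref{e4-1} we may take $z=0$. For each point $a'$ of Lemma~\ref{lem2-1}, the sequence $g(z_n)e^{a'\cdot z_n}$ is bounded. Letting $a'\to a$, we get $\limsup_n r_n^{-1}\log g(z_n)\leq-a\cdot q$ for every $a\in\hat D$. This is the upper bound.

Let $v\in E\setminus E_0$ and $s>0$. Multiplying the ratios of Lemma~\ref{lem5} gives $\liminf_j j^{-1}\log g(jv)\geq-I(v)$. We compare $g(z_n)$ with $g([sr_n]v)$ by means of \eqref{e4-1}, and find
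\[
\liminf_{n\to\infty}\frac1{r_n}\log g(z_n)\geq-I(sv)+\|q-sv\|\log\theta .
\]
The vectors $sv$ are dense in $\R^{d-1}\times[0,\infty)$ and $I$ is continuous. Letting $sv\to q$ gives the lower bound.
\end{proof}

\section{Ratio inequality}\label{sec6}

The next inequality turns logarithmic asymptotics into limits of ratios.

\begin{prop}\label{pr6}
There is a constant $M>1$ such that for all $z,z'\in E$, all horizontal unit vectors $e$ and all integers $1\leq k\leq N$,
\begin{equation}\label{e6-1}
\Bigl(1-M^N\theta^{\|z'-z-e\|}\Bigr)\frac{G(z+e,z')}{G(z,z')}
\leq\left(\frac{G(z+ke,z')}{G(z,z')}\right)^{1/k}+\frac{k}{\theta N}.
\end{equation}
\end{prop}

We begin with a statement about arbitrary superharmonic functions.

\begin{lemma}\label{lem6}
Let $f:E\to(0,\infty)$ satisfy $Qf\leq f$. Then for $z$, $e$, $k$ and $N$ as above,
\[
\frac{Q^{N-1}f(z+e)}{f(z)}\leq\left(\frac{f(z+ke)}{f(z)}\right)^{1/k}+\frac{k}{\theta N}.
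\]
\end{lemma}

\begin{proof}
Normalize $f$ so that $f(z)=1$. Let $T$ be the shift $Tf=f(\cdot+e)$. It commutes with $Q$ because $e$ is horizontal. The matrix $R=Q-\theta T$ thus commutes with $T$, and its entries are non-negative by Proposition~\ref{pr4}. Consider the weights
\[
c_j=\binom Nj\theta^j\,T^jR^{N-j}f(z)\geq0,\qquad 0\leq j\leq N .
\]
For $0\leq i\leq N$, the binomial formula for $Q^{N-i}=(\theta T+R)^{N-i}$ gives
\begin{equation}\label{e6-2}
\begin{split}
\theta^i\,Q^{N-i}f(z+ie)&=\sum_{j=i}^N\binom{N-i}{j-i}\theta^j\,T^jR^{N-j}f(z)\\
&=\sum_{j=0}^N\frac{j(j-1)\cdots(j-i+1)}{N(N-1)\cdots(N-i+1)}\;c_j .
\end{split}
\end{equation}
Put $s_j=\max(j-k,0)/N$. For $i=k$, the coefficient of $c_j$ in \eqref{e6-2} is at least $s_j^k$. Since $Qf\leq f$, the cases $i=0$ and $i=k$ yield
\[
\sum_jc_j\leq1,\qquad\sum_js_j^k\,c_j\leq\theta^kf(z+ke).
\]
Now take $i=1$, and use $j/N\leq s_j+k/N$ and H\"older's inequality:
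\[
\theta\,Q^{N-1}f(z+e)=\sum_j\frac jN\,c_j
\leq\Bigl(\sum_js_j^k\,c_j\Bigr)^{1/k}+\frac kN
\leq\theta f(z+ke)^{1/k}+\frac kN .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr6}]
We apply Lemma~\ref{lem6} to $f=G(\cdot,z')$. It remains to bound $Q^{N-1}f(w)$ from below, where $w=z+e$. The matrix $Q^{N-1}$ is a convex combination of powers $P^t$ with $t\leq LN$, and $P^tf$ is non-increasing in $t$. Hence
\[
Q^{N-1}f(w)\geq P^{LN}f(w)=G(w,z')-\sum_{t<LN}P^t(w,z').
\]
Let $A=\sum_u(\mu(u)+\mu_0(u))\theta^{-2\|u\|}$. Then $2\leq A<\infty$ by (H4). The Markov property gives $\E_w\bigl(\theta^{-2\|Z(t)-w\|}\bigr)\leq A^t$, so that $P^t(w,z')\leq A^t\theta^{2\|z'-w\|}$. On the other hand, $G(w,z')\geq\theta^{\|z'-w\|}$ by \eqref{e4-1}, since $G(z',z')\geq1$. Therefore
\[
\sum_{t<LN}P^t(w,z')\leq A^{LN}\theta^{\|z'-w\|}\,G(w,z'),
\]
and \eqref{e6-1} holds with $M=A^L$.
\end{proof}

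\section{Proof of Theorem~\ref{th1}}\label{sec7}

Lemma~\ref{lem2-1} with $a=0$ shows that $G$ is finite, which is assertion (i).

Let $a$ and $(z_n)$ be as in (ii), and put $r_n=|z_n|$ and $K_n=G(\cdot,z_n)/G(z_0,z_n)$. By \eqref{e4-1},
\begin{equation}\label{e7-1}
\theta^{\|z-z_0\|}\leq K_n(z)\leq\theta^{-\|z-z_0\|}.
\end{equation}
Every subsequence thus has a further subsequence along which $K_n$ converges pointwise to a positive function $h$ and $z_n/r_n$ converges to a vector $q\in V(a)$. It suffices to show that $h=h_a/h_a(z_0)$ for each such subsequence, and we work along one of them.

We have $PK_n(z)=K_n(z)$ for $z\neq z_n$. By \eqref{e7-1}, (H4) and dominated convergence, $h$ is harmonic.

Fix $z\in E$ and a horizontal unit vector $e$. Choose $c>0$ with $M^c\theta<1$, and let $0<\delta<c$. We apply \eqref{e6-1} with
\[
z'=z_n,\qquad N=[cr_n],\qquad k=[\delta r_n].
\]
By the choice of $c$, the first factor on its left-hand side tends to $1$. On the right-hand side, $G(z+ke,z_n)=G(z,z_n-ke)$ and $(z_n-ke)/r_n\to q-\delta e$. Proposition~\ref{pr5} therefore gives
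\[
\frac{h(z+e)}{h(z)}\leq\exp\left(\frac{I(q)-I(q-\delta e)}{\delta}\right)+\frac{\delta}{\theta c}.
\]
Now $I(q)=a\cdot q$ because $q\in V(a)$, and $I(q-\delta e)\geq a\cdot(q-\delta e)$ because $a\in\hat D$. So the exponential is at most $e^{a\cdot e}$. Letting $\delta\to0$, we obtain
\[
h(z+e)\leq e^{a\cdot e}h(z).
\]
The same inequality for the point $z+e$ and the vector $-e$ shows that equality holds. Thus $h$ satisfies \eqref{e3-1}. Since $h(z_0)=1$, Proposition~\ref{pr3} gives $h=h_a/h_a(z_0)$, and assertion (ii) follows.\qed

\begin{thebibliography}{99}

\bibitem{AK}
G.~Amir and G.~Kozma, \emph{Every exponential group supports a positive harmonic function}, arXiv:1711.00050 (2017).

\bibitem{CD}
G.~Choquet and J.~Deny, \emph{Sur l'\'equation de convolution $\mu=\mu*\sigma$}, C. R. Acad. Sci. Paris \textbf{250} (1960), 799--801.

\bibitem{DSW}
J.~L. Doob, J.~L. Snell and R.~E. Williamson, \emph{Application of boundary theory to sums of independent random variables}, Contributions to Probability and Statistics, Stanford Univ. Press, 1960, pp.~182--197.

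\bibitem{FM}
R.~D. Foley and D.~R. McDonald, \emph{Bridges and networks: exact asymptotics}, Ann. Appl. Probab. \textbf{15} (2005), 542--586.

\bibitem{IRk}
I.~Ignatiouk-Robert, \emph{Martin boundary of a killed random walk on a half-space}, J. Theoret. Probab. \textbf{21} (2008), 35--68.

\bibitem{IR}
I.~Ignatiouk-Robert, \emph{Martin boundary of a reflected random walk on a half-space}, Probab. Theory Related Fields \textbf{148} (2010), 197--245; arXiv:math/0610242.

\bibitem{IRt}
I.~Ignatiouk-Robert, \emph{$t$-Martin boundary of reflected random walks on a half-space}, Electron. Commun. Probab. \textbf{15} (2010), 149--161.

\bibitem{Kesten}
H.~Kesten, \emph{On the number of self-avoiding walks}, J. Math. Phys. \textbf{4} (1963), 960--969.

\bibitem{KM}
I.~A. Kurkova and V.~A. Malyshev, \emph{Martin boundary and elliptic curves}, Markov Process. Related Fields \textbf{4} (1998), 203--272.

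\bibitem{NS}
P.~Ney and F.~Spitzer, \emph{The Martin boundary for random walk}, Trans. Amer. Math. Soc. \textbf{121} (1966), 116--132.

\bibitem{Pol}
P.~Polymerakis, \emph{Positive harmonic functions on groups and covering spaces}, arXiv:1906.11723 (2019).

\bibitem{Sh}
D.~N. Shanbhag, \emph{An extension of the Rao--Rubin characterization of the Poisson distribution}, J. Appl. Probab. \textbf{14} (1977), 640--646.

\bibitem{Woess}
W.~Woess, \emph{Random walks on infinite graphs and groups}, Cambridge University Press, Cambridge, 2000.

\end{thebibliography}

\end{document}
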